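# The Minimax Regret of Contextual Pricing

Claude

*Autonomous unpublished manuscript*

## Abstract

In contextual pricing, a seller prices $T$ items with adversarial feature vectors in $\mathbb R^d$. The buyer has a fixed, unknown linear valuation, and the seller sees only whether each item sells. The best known regret bound is $O(d\log\log T+d\log d)$, due to Liu, Paes Leme and Schneider.

We determine the minimax regret up to universal constants, for all $d$ and $T$, in both standard normalizations. On the cube it is of order $d\log\log(16T/d)$ for $T\ge d$. On the Euclidean ball it is of order $T^{2/3}$ for $T<d^{3/2}$, and $d\big(1+\log\frac{\log 2T}{\log 2d}\big)$ for larger $T$. In particular, the Euclidean regret is $\Theta(d)$ at every polynomial horizon beyond $d^{3/2}$. We obtain the tight rate on every $\ell_r$ ball with $2\le r\le\infty$, and we remove the $d\log d$ term for every norm. The algorithms are deterministic and do not need to know $T$.

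## 1. Problem and results

Fix a norm $\|\cdot\|$ on $\mathbb R^d$, with unit ball $\Theta$ and dual norm $\|\cdot\|_*$. A vector $\theta^*\in\Theta$ is hidden. In round $t$, an adversary reveals a context $x_t$ with $\|x_t\|_*\le1$, and the buyer's value is $v_t=\langle\theta^*,x_t\rangle\in[-1,1]$. The seller posts $p_t\in\mathbb R$ and learns whether $p_t\le v_t$ (a *sale*) or $p_t>v_t$ (a *rejection*). The regret is

$$\sum_{t=1}^T\big(v_t-p_t\mathbf 1[p_t\le v_t]\big).$$

If values are known to be nonnegative, a negative price can be replaced by $0$. This leaves the feedback unchanged and does not increase regret.

Let $R_r(d,T)$ be the minimax expected regret over randomized algorithms when the norm is $\ell_r$. The standard cases are the Euclidean ball ($r=2$) and the cube ($r=\infty$).

### Previous results

For $d=1$, Kleinberg and Leighton [8] proved that the optimal regret is $\Theta(\log\log T)$. In higher dimensions, the upper bounds developed as follows.

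| Work | Regret |
|---|---|
| Cohen, Lobel and Paes Leme [2] | $O(d^2\log T)$ |
| Lobel, Paes Leme and Vladu [10] | $O(d\log T)$ |
| Paes Leme and Schneider [13] | $O(d^4\log\log T)$ |
| Liu, Paes Leme and Schneider [9] | $O(d\log\log T+d\log d)$ |

The last bound holds on both the ball and the cube. On the cube, $d$ copies of the one-dimensional problem give the lower bound $\Omega(d\log\log(T/d))$, usually quoted as $\Omega(d\log\log T)$ [9].

This leaves a gap whenever $\log T=d^{o(1)}$, where the $d\log d$ term dominates. For polynomial horizons, the bound of [9] is no better than $O(d\log T)$.

The corresponding gap for the *symmetric* loss $|p_t-v_t|$ was closed recently: the Euclidean rate is $\Theta(\sqrt d)$ (Cosson et al. [4]; see also Sakaue [15]). Those results do not cover pricing, where an arbitrarily small overestimate loses the whole sale. To our knowledge, [9] remains the best bound for pricing, and it is the one quoted in [4].

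### New results

We use the conventions $1/r=0$ and $r/(r+1)=1$ for $r=\infty$. The symbol $\asymp$ hides only universal constants.

**Theorem 1.** For all $r\in[2,\infty]$ and all integers $d,T\ge1$,

$$
R_r(d,T)\asymp
\begin{cases}
T^{r/(r+1)}, & T<d^{1+1/r},\\[4pt]
d\left(1+\ln\dfrac{\ln(2T/d)}{\ln(2d^{1/r})}\right), & T\ge d^{1+1/r}.
\end{cases}
$$

For each $r$ and $d$, one deterministic algorithm attains the upper bound for all $T$, against adaptive contexts. The lower bound holds for randomized algorithms, with a fixed context sequence and values in $[1/4,1/2]$.

On the cube, Theorem 1 shows that the known lower bound is tight. On the Euclidean ball, it gives

$$R_2(d,T)\asymp d\left(1+\ln\frac{\ln 2T}{\ln 2d}\right)\qquad (T\ge d^{3/2}).$$

So even $d\log\log T$ overstates the Euclidean regret when $d$ and $T$ grow together. For example, at $T=d^{10}$ the previous bound is $O(d\log d)$. The true rates are $\Theta(d)$ on the ball and $\Theta(d\log\log d)$ on the cube.

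**Theorem 2.** For every norm on $\mathbb R^d$, the minimax regret is

- $O\big(d(1+\ln\log_2(2T/d))\big)$ for $T\ge d$, and
- $\Omega\big(d(1+\ln\frac{\ln 2T}{\ln 2d})\big)$ for $T\ge d^2$.

Thus, for $T\ge d^2$, the cube is the hardest normalization and the Euclidean ball is the easiest, up to constants.

Section 6 gives a randomized polynomial-time implementation. It also shows that Theorem 1 gives the optimal rate for profit maximization in contextual bilateral trade. We have not optimized constants.

### The approach and its sources

We start from an idea of Feng, Ma, Peng and Wan [5] for two-sided markets. They compute an individual exploratory price for each trader in a group, then offer the whole group the most extreme of these prices. Any trader who accepts has thereby accepted its own exploratory price. The trader who set the price receives exactly its own query. Each loss can then be charged to progress on some trader.

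We apply this rule to a single buyer. The group consists of learners that model *the same buyer at different precisions*, and we post the largest of their proposals. A sale is valid feedback for all of them. A rejection is charged to the one that set the price.

Each learner proposes a cautious quantile, as in [9, 5], and the precisions are successively squared, as in [8]. The $\log d$ in [9, 5] comes from choosing the precision by the *width* of the set of consistent vectors. Most of a convex body's mass can lie within an $O(1/d)$ fraction of its width, so the precision must be $d$ times finer than the width.

Our learners do not use widths. If a learner's distribution is spread out along the context, a sale cuts away some mass, and a coarser learner pays for any underpricing. If the distribution is concentrated, a sale *tilts* it exponentially toward higher values. The tilt barely changes the total mass, but it increases the mass near $\theta^*$ whenever the price was much too low. This bounds total underpricing without ever certifying that a particular price is accurate.

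The analysis of the tilt uses the shrinking argument for continuous exponential weights [1]. Log-concave density updates were used for symmetric-loss contextual search in [12].

### Conventions

Define the *cost* of price $a$ at value $v$ to be $v-a$ if $a\le v$, and $1$ otherwise. Cost is nonnegative and is at least the regret of the round. All our upper bounds are bounds on total cost. When $x_t=0$, we post $0$ at no cost and ignore the round.

A deterministic algorithm maps a history and a new context to a price. We can therefore consult it and then decline to add the round to its history. Call it **$(n,B)$-good** if its total cost is at most $B$ on every finite run containing at most $n$ sales, for every $\theta^*\in\Theta$.

We use Prékopa's theorem [14]: if $f(\theta,y)$ is log-concave, then so is $y\mapsto\int f(\theta,y)\,d\theta$.

## 2. A learner at one precision

Fix $s\ge2^{11}$ and put $z=s^{-6}$. The *$s$-learner* maintains a weight function $w$ on $\mathbb R^d$, initially $w=\mathbf 1_\Theta$.

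**Proposal.** Given a context $x\ne0$, let $F$ be the distribution function of $Y=\langle\theta,x\rangle$, where $\theta$ has density proportional to $w$. The function $F$ is continuous. Choose $q$ with

$$\frac1{2s}\le F(q)\le\frac1s. \tag{1}$$

Label the context *spread* or *concentrated*, subject to

$$\text{spread}\ \Rightarrow\ F(q-2z)\ge\frac1{8s},
\qquad
\text{concentrated}\ \Rightarrow\ F(q-2z)\le\frac1{4s}. \tag{2}$$

Propose the price $a=q-z$.

For a deterministic rule, take the least $q$ with $F(q)=1/s$, and use the label spread exactly when $F(q-2z)>1/(4s)$. The slack in (1) and (2) is needed only in Section 6.

**Updates.** Let $v=\langle\theta^*,x\rangle$. After a proposal, the learner is either left unchanged or given the applicable update below.

| Update | Permitted when | Multiply $w(\theta)$ by |
|---|---|---|
| (R) | $v<a$ | $\mathbf 1[\langle\theta,x\rangle\le q]$ |
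| (S) | $v\ge a$, spread | $\mathbf 1[\langle\theta,x\rangle\ge q-2z]$ |
| (C) | $v\ge a$, concentrated | $\exp\big(s(\langle\theta,x\rangle-q)\big)$ |

Every multiplier is log-concave, so $w$ stays log-concave.

**Lemma 3.** Consider any finite sequence of permitted updates. Let $N$, $U$ and $M$ count the updates of types (R), (S) and (C), respectively. Let $L$ be the sum of $v-a$ over the updates of type (C). If $M\le ds^4$, then

$$N+L\le10d\qquad\text{and}\qquad U\le \tfrac12ds^2.$$

**Proof.** We bound $Z=\int w\,/\operatorname{vol}(\Theta)$, which is initially $1$, from both sides.

*Lower bound.* Let $Q=\theta^*+\frac z2(\Theta-\theta^*)$. By convexity $Q\subseteq\Theta$, and $\operatorname{vol}(Q)=(z/2)^d\operatorname{vol}(\Theta)$. For every $\theta\in Q$ and every context, $|\langle\theta,x\rangle-v|\le z$. Hence, for $\theta\in Q$:

- In (R), $\langle\theta,x\rangle\le v+z<q$, so the multiplier is $1$.
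- In (S), $\langle\theta,x\rangle\ge v-z\ge q-2z$, so the multiplier is $1$.
- In (C), $\langle\theta,x\rangle-q\ge(v-a)-2z$.

Therefore

$$Z\ge(z/2)^d\exp(sL-2szM). \tag{3}$$

In particular $Z$ is always positive, so the proposals are well defined.

*Upper bound.* By (1), update (R) multiplies $Z$ by at most $1/s$. By (2), update (S) multiplies $Z$ by at most $e^{-1/(8s)}$.

Update (C) multiplies $Z$ by $\mathbb E\,e^{s(Y-q)}$. Put $G=1-F$. The function $w(\theta)\mathbf 1[\langle\theta,x\rangle>y]$ is log-concave in $(\theta,y)$, so $G$ is log-concave by Prékopa's theorem. For a concentrated context, (1) and (2) give

$$G(q)\le G(q-2z)-\frac1{4s}\le e^{-1/(4s)}G(q-2z).$$

By concavity of $\ln G$, and since $G(q)\le1$,

$$G(q+u)\le e^{-\lambda u}\quad\text{for all }u\ge0,\qquad\text{where }\lambda=\frac1{8sz}=\frac{s^5}8\ge2s.$$

It follows that

$$\mathbb E\,e^{s(Y-q)}\le1+\int_0^\infty se^{su}G(q+u)\,du\le1+\frac s{\lambda-s}\le1+16s^{-4}.$$

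Multiplying over all updates gives

$$Z\le\exp\Big(-N\ln s-\frac U{8s}+16s^{-4}M\Big). \tag{4}$$

*Conclusion.* Combine (3) and (4), and use $M\le ds^4$:

$$
\begin{aligned}
N\ln s+\frac U{8s}+sL
&\le d\ln(2s^6)+(16s^{-4}+2s^{-5})M\\
&\le d(6\ln s+18)\le9d\ln s.
\end{aligned}
$$

All three terms on the left are nonnegative. So $N\le9d$, $L\le d$ and $U\le72ds\ln s$. Finally, $144\ln s\le s$ for $s\ge2^{11}$, which gives $U\le ds^2/2$. ∎

## 3. Combining the learners

Lemma 3 says that a learner can process $ds^4$ sales at cost $O(d)$, leaving at most $ds^2/2$ of them unpaid for. We pass those sales to a coarser learner. As a result, squaring $T/d$ costs only an additional $10d$.

**Theorem 4.** Fix any norm, a deterministic pricing algorithm $A$, and a number $\tau\ge2^{22}$. Put

$$K(T)=\min\{k\in\mathbb Z_{\ge0}:2T\le d\tau^{2^k}\}.$$

There is a deterministic algorithm, independent of $T$, with the following guarantee. For every $T$, if $A$ is $(\min\{T,d\tau\},B)$-good, then the total cost of the first $T$ rounds is at most

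$$B+10d\,K(T).$$

**Algorithm.** Write $\tau_k=\tau^{2^k}$. Level $0$ is $A$. For $k\ge1$, level $k$ is the $s_k$-learner with $s_k=\tau_k^{1/4}$. Thus $s_k\ge2^{11}$ and $s_k^2=\tau_{k-1}$. In round $t$:

1. Consult levels $K(t),K(t)-1,\dots$ in order. Stop at the first level that labels $x_t$ concentrated, or at level $0$ if there is none.
2. Post the largest proposal among the consulted levels.
3. After a sale, report a sale to every consulted level.
4. After a rejection, report a rejection only to the highest consulted level whose proposal equals the posted price.

A level $k\ge1$ responds to a sale with update (S) or (C), according to its label, and to a rejection with update (R). Levels that receive no report stay unchanged.

**Proof of Theorem 4.** Every report is the true answer to the receiving level's own proposal. After a sale, all the proposals are at most $p_t\le v_t$. After a rejection, the receiving level proposed $p_t>v_t$. So all updates are permitted, and the rounds reported to level $0$ form a valid run of $A$ with hidden vector $\theta^*$.

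Fix $T$ and put $K=K(T)$. Only levels $0,\dots,K$ are used in the first $T$ rounds. Let $S_k$ be the number of sales reported to level $k$. For $k\ge1$, let $N_k,U_k,M_k,L_k$ be its quantities from Lemma 3. Then $M_k\le S_k$ and $U_{K+1}=0$.

Suppose level $k$ is consulted in a round $t$ that ends in a sale. Either $K(t)=k$, which forces $t\le d\tau_k/2$, or level $k+1$ makes an update of type (S) in that round. Hence

$$S_k\le\tfrac12d\tau_k+U_{k+1}\qquad(0\le k\le K). \tag{5}$$

We show by downward induction that $S_k\le d\tau_k$. For $k=K$, this follows from (5). If it holds for some $k\ge1$, then $M_k\le ds_k^4$, so Lemma 3 gives

$$N_k+L_k\le10d,\qquad U_k\le\tfrac12d\tau_{k-1}.$$

Now (5) gives $S_{k-1}\le d\tau_{k-1}$, completing the induction. In particular $S_0\le\min\{T,d\tau\}$, so the run of $A$ costs at most $B$.

It remains to charge the actual costs. Charge a rejection to the level that receives it. Charge a sale to the last level consulted. That level's proposal $a$ satisfies $v_t-p_t\le v_t-a$, and the level either is $A$ or makes an update of type (C). The total cost is therefore at most

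$$B+\sum_{k=1}^K(N_k+L_k)\le B+10dK.\qquad∎$$

## 4. The upper bounds

For $r<\infty$, level $0$ will be a dimension-free algorithm. It is a variant of the $p$-norm perceptron [6] that takes unequal steps after the two outcomes, in the spirit of apple tasting [7].

**Lemma 5.** Let $2\le r<\infty$ and $\alpha=r/(r+1)$. For the $\ell_r$ norm, there is a deterministic algorithm that is $(n,17(n+1)^\alpha)$-good for every $n\ge0$.

**Proof.** Let $r'=r/(r-1)\in(1,2]$ and $\Phi(y)=\|y\|_{r'}^{r'}$. The scalar function $\psi(u)=\operatorname{sgn}(u)|u|^{r'-1}$ satisfies

$$|\psi(u)-\psi(u')|\le2|u-u'|^{r'-1}.$$

For arguments of equal sign, this follows from subadditivity of $u\mapsto u^{r'-1}$ on $[0,\infty)$. For opposite signs, it follows from $|u|,|u'|\le|u-u'|$. Integrating in each coordinate gives

$$\Phi(y+hx)\le\Phi(y)+h\langle\nabla\Phi(y),x\rangle+2|h|^{r'}
\qquad(h\in\mathbb R,\ \|x\|_{r'}\le1). \tag{6}$$

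First suppose that a bound $n\ge1$ on the number of sales is known. Set $\gamma=n^{-1/(r+1)}\le1$ and start from $y=0$. On context $x$, post

$$a=\gamma\langle\nabla\Phi(y),x\rangle-3\gamma.$$

After a rejection, set $y\leftarrow y-x$. After a sale, set $y\leftarrow y+\gamma x$.

Consider the potential $\Psi(y)=\gamma\Phi(y)-\langle\theta^*,y\rangle$, which starts at $0$. By (6), a step $hx$ changes it by at most

$$h(a+3\gamma-v)+2\gamma|h|^{r'}.$$

For a rejection, $h=-1$ and $v<a$, so the change is at most $-\gamma$. For a sale, $h=\gamma$, so the change is at most $-\gamma(v-a)+5\gamma^2$.

With $u=\|y\|_{r'}$, Hölder's inequality gives $\Psi(y)\ge\gamma u^{r'}-u$. This is nonnegative when $u\ge\gamma^{1-r}$, and it is at least $-u$ in any case. Hence $\Psi\ge-\gamma^{1-r}$.

If the run has total cost $C$ and at most $n$ sales, we conclude that $-\gamma^{1-r}\le-\gamma C+5\gamma^2n$. That is,

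$$C\le\gamma^{-r}+5\gamma n=6n^\alpha.$$

For unknown $n$, use epochs $j=0,1,\dots$. Epoch $j$ restarts this algorithm with bound $2^j$ and ends at its $2^j$-th sale. If a run with at most $n$ sales reaches epoch $J$, then $2^J\le n+1$. Since $\alpha\ge2/3$, its cost is at most

$$6\sum_{j=0}^J2^{j\alpha}\le\frac{6(n+1)^\alpha}{1-2^{-2/3}}\le17(n+1)^\alpha.\qquad∎$$

**Proof of the upper bounds in Theorems 1 and 2.** Choose $A$, $m$ and $\alpha$ as follows.

- For $\ell_r$ with $2\le r<\infty$, take $A$ from Lemma 5, $m=d^{1/r}$ and $\alpha=r/(r+1)$.
- For an arbitrary norm, including $\ell_\infty$, let $A$ always post $-1$. This algorithm is $(n,2n)$-good. Take $m=\alpha=1$.

In both cases $(dm)^\alpha=d$, and $A$ is $(n,34n^\alpha)$-good for $n\ge1$. Theorem 4 with $\tau=2^{22}m$ bounds the cost by

$$34\min\{T^\alpha,\,2^{22}d\}+10d\,K(T).$$

If $T<dm$, then $K(T)=0$ and the cost is $O(T^\alpha)$.

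If $T\ge dm$, put $\Lambda=\ln(2T/d)/\ln(2m)\ge1$. For $k=\lceil\log_2\Lambda\rceil$, we have $\tau^{2^k}\ge(2m)^\Lambda=2T/d$. So $K(T)\le1+\log_2\Lambda$, and the cost is $O(d(1+\ln\Lambda))$. ∎

## 5. The lower bounds

We need a version of the Kleinberg–Leighton lower bound [8] for a value already known to lie in a short interval.

**Lemma 6.** Let $m\ge1$, let $n\ge m/2$ be an integer, and put $\kappa=1/(4m)$. Draw $v$ uniformly from $[\frac14,\frac14+\kappa]$. Every deterministic algorithm facing the fixed value $v$ for $n$ rounds has expected regret

$$\rho\ge\frac1{400}\left(1+\ln\frac{\ln4n}{\ln2m}\right).$$

**Proof.**

*Step 1: $\rho\ge1/128$.* Consider the $n$ prices that the algorithm posts if every answer is a sale.

If one of them exceeds $\frac14+\frac\kappa2$, then every $v\le\frac14+\frac\kappa2$ causes at least one rejection. A rejection has regret at least $1/4$, so $\rho\ge1/8$.

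Otherwise, every $v\ge\frac14+\frac{3\kappa}4$ accepts all these prices, with regret at least $\kappa/4$ per round. Then $\rho\ge n\kappa/16\ge1/128$.

*Step 2: one round.* Given the history before round $t$, the value is uniform on an interval. Call its length $W_t$, so that $0<W_t\le1/4$ almost surely. Fix the history, write $W=W_t$, and let $\beta$ be the conditional probability of rejection. The conditional expected regret is at least

$$\frac\beta4+\frac{W(1-\beta)^2}2\ge\frac{\beta+W}8. \tag{7}$$

For $\beta\le1/2$, this inequality uses $(1-\beta)^2\ge1/4$. For $\beta>1/2$, it uses $\beta\ge W$.

The next length is $\beta W$ with probability $\beta$, and $(1-\beta)W$ otherwise. So the conditional expectation of $\ln(1/W_{t+1})$ is $\ln(1/W)+H(\beta)$, where $H$ is the binary entropy in nats. Jensen's inequality gives

$$H(\beta)-\beta\ln\frac1W=\beta\ln\frac W\beta+(1-\beta)\ln\frac1{1-\beta}\le\ln(1+W)\le W.$$

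Let $\phi(W)=\ln\ln(1/W)$. By concavity of the logarithm, and since $\ln(1/W)\ge1$,

$$\mathbb E[\phi(W_{t+1})\mid\text{history}]-\phi(W)\le\frac{H(\beta)}{\ln(1/W)}\le\beta+W. \tag{8}$$

*Step 3: summing.* Put $y=8\rho$. Summing (7) and (8) over the rounds, and using that $W_t$ is nonincreasing, gives

$$\mathbb E\,\phi(W_{n+1})\le\phi(\kappa)+y,\qquad n\,\mathbb EW_{n+1}\le y.$$

The function $\phi$ is convex on $(0,1/e]$, because

$$\phi''(W)=\frac{\ln(1/W)-1}{(W\ln(1/W))^2}.$$

By Jensen's inequality, the first bound yields $\ln(1/\mathbb EW_{n+1})\le e^y\ln4m$. The second bound then gives

$$\ln4n\le\ln4+\ln y+e^y\ln4m\le3e^y\ln4m\le6e^y\ln2m.$$

Taking logarithms and using Step 1,

$$1+\ln\frac{\ln4n}{\ln2m}\le8\rho+3\le400\rho.\qquad∎$$

**Proof of the lower bounds in Theorems 1 and 2.** By Auerbach's lemma, every norm on $\mathbb R^d$ admits vectors $b_1,\dots,b_d$ and $f_1,\dots,f_d$ with

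$$\|b_i\|=\|f_i\|_*=1,\qquad\langle b_i,f_j\rangle=\mathbf 1[i=j].$$

For $\ell_r$, take both families to be the standard basis.

If $d=1$, apply Lemma 6 with $\theta^*=vb_1$, $x_t=f_1$, $m=1$ and $n=T$, after conditioning on the algorithm's randomness. Now assume $d\ge2$.

Suppose that integers $k,n\ge1$ and a real $m\ge1$ satisfy

$$k\le d-1,\quad kn\le T,\quad n\ge\frac m2,\quad
\Big\|\sum_{i=1}^ku_ib_i\Big\|\le m\ \text{ for all }u\in[0,1]^k. \tag{9}$$

Draw $u$ uniformly from $[0,1]^k$ and set

$$\theta^*=\frac12b_d+\frac1{2m}\sum_{i=1}^ku_ib_i\in\Theta.$$

For $i=1,\dots,k$, present the context $(f_d+f_i)/2$ for $n$ consecutive rounds. This context has dual norm at most $1$, and its value is $\frac14+\frac{u_i}{4m}$. Repeat the last context in any remaining rounds, which contribute nonnegative regret.

Condition on the algorithm's randomness and on $u_1,\dots,u_{i-1}$. Block $i$ is then exactly the problem in Lemma 6. So the expected regret, averaged over $u$, is at least

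$$\frac k{400}\left(1+\ln\frac{\ln4n}{\ln2m}\right). \tag{10}$$

Some fixed $\theta^*$ has expected regret at least this large. It remains to choose the parameters. For $\ell_r$, the last condition of (9) is $k^{1/r}\le m$.

- **$\ell_r$ with $T\ge d^{1+1/r}$.** Take $k=d-1$, $m=d^{1/r}$ and $n=\lfloor T/d\rfloor$. Then $n\ge T/(2d)\ge m/2$, so (9) holds. Since $k\ge d/2$ and $4n\ge2T/d$, (10) gives the claimed bound.
- **$\ell_r$ with $T<d^{1+1/r}$.** Put $\alpha=r/(r+1)$. Take $k=\lfloor T^\alpha\rfloor$, $m=T^{1-\alpha}$ and $n=\lfloor m\rfloor$. Since $T^\alpha<d$ and $\alpha/r=1-\alpha$, (9) holds. Then (10) is at least $k/400\ge T^\alpha/800$.
- **An arbitrary norm with $T\ge d^2$.** Take $k=d-1$, $m=d$ and $n=\lfloor T/d\rfloor$. The triangle inequality gives the last condition of (9). Since $\ln4n\ge\ln(2T/d)\ge\frac12\ln2T$, (10) gives the claimed bound. ∎

## 6. Two consequences

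### Polynomial-time implementation

We work in the real-arithmetic model and use the following standard consequence of log-concave sampling [11] and the ellipsoid method. Let $P$ be a convex body, given by a separation oracle, that lies in the Euclidean ball of radius $D$ about the origin and contains some ball of radius $\sigma$. Then the density proportional to $e^{\langle g,\theta\rangle}\mathbf 1_P(\theta)$ can be sampled within total variation distance $\varepsilon$ in time polynomial in $d$, $D/\sigma$, $D\|g\|_2$ and $\log(1/\varepsilon)$.

**Proposition 7.** For each $\delta\in(0,1)$, the algorithms of Theorem 1 have a randomized implementation with the following guarantee. With probability at least $1-\delta$, every round $t$ takes time $\operatorname{poly}(d,t,\log(1/\delta))$, and the regret bounds hold for all $T$.

**Proof.** Level $0$ takes $O(d)$ operations per round. If a level $k\ge1$ is consulted in round $t$, then $2t>d\tau_{k-1}=ds_k^2$. So its parameter satisfies $s\le\sqrt{2t}$.

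Its weight is proportional to $e^{\langle g,\theta\rangle}\mathbf 1_P$, where $\|g\|_2\le st$ and $P$ is $\Theta$ intersected with at most $t$ halfspaces. The body $P$ lies in the ball of radius $\sqrt d$. It contains the set $Q$ from Lemma 3, and hence a Euclidean ball of radius $z/2$. Sampling therefore takes polynomial time.

By the Dvoretzky–Kiefer–Wolfowitz inequality, $O(s^2\log(2/\delta'))$ sufficiently accurate samples give an empirical distribution function $\widehat F$ with $\sup|\widehat F-F|\le1/(16s)$, except with probability $\delta'$.

Take the least $q$ with $\widehat F(q)\ge3/(4s)$. Use the label spread exactly when $\widehat F(q-2z)\ge3/(16s)$. Since $F$ is continuous, these choices satisfy (1) and (2), which is all that Lemma 3 requires. Use $\delta'=\delta/(2j^2)$ in the $j$-th consultation and take a union bound. ∎

### Profit in contextual bilateral trade

A seller has cost $c_t=\langle\theta^S,x_t\rangle$ and a buyer has value $v_t=\langle\theta^B,x_t\rangle$, where $\theta^S,\theta^B\in\Theta$ and $c_t,v_t\in[0,1]$. A broker posts prices $p_t^S\le p_t^B$ and observes both traders' decisions. It earns $p_t^B-p_t^S$ if $c_t\le p_t^S$ and $p_t^B\le v_t$. The benchmark is $\sum_t(v_t-c_t)_+$. The previous Euclidean regret bound is $O(d\log\log T+d\log d)$ ([5]; see also [3]).

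**Corollary 8.** For every $r\in[2,\infty]$, the minimax regret of this problem has the order given in Theorem 1.

**Proof.** Taking $\theta^S=0$ makes the problem at least as hard as pricing with nonnegative values. This gives the lower bound.

For the upper bound, run two copies of our pricing algorithm. The buyer copy has hidden vector $\theta^B$ and proposes $a$. The seller copy has hidden vector $-\theta^S$ and proposes $-b$. A sale for the seller copy means $c\le b$, and it costs $b-c$. Post $p^B=a$ and $p^S=\min\{a,b\}$.

If $b\le a$, update both copies with their exact feedback. When both traders accept, the regret is $(v-a)+(b-c)$. Otherwise the regret is at most $1$, and some copy incurs cost $1$.

If $b>a$, update the buyer copy with its exact feedback. If the seller accepts, then $c\le a<b$, so report a sale to the seller copy. If the seller rejects, leave that copy unchanged. There are three cases.

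- The buyer rejects. The regret is at most $1$, which is the buyer copy's cost.
- Both accept. The regret is $v-c\le(v-a)+(b-c)$.
- Only the buyer accepts. Then $c>a$, so the regret is $(v-c)_+\le v-a$.

In every round, the regret is at most the total cost incurred by the updated copies. Each copy sees a valid run of at most $T$ rounds, so the cost bounds of Section 4 finish the proof. ∎
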